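\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calo}{\mathcal{O}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{Qu}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Proposition C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A linear gap for sets without tangents in Galois planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 51E21, 51E20, 14N20, 14H50. \\
{\it Keywords}: set without tangents, untouchable set, stopping set, set of even type, line arrangement, lemma of tangents}

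\begin{document}

\begin{abstract}
We study how small a set of points in $\PG(2,q)$ can be if no line meets it in exactly one point. For odd $q\geq 5$ it is shown that such a set has at least $6q/5+3$ points, where the previous bound was of the form $q+c\sqrt q$. Hence the minimal size exceeds $q$ by an amount linear in $q$. For even $q$ we prove that a set without tangents is of even type as soon as it has fewer than $3q/2+3$ points. Both results come from a plane curve that is obtained by gluing binary forms along the dual line arrangement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\PG(2,q)$ be the projective plane over the field with $q=p^h$ elements. A nonempty set $S$ of points is a \emph{set without tangents} if no line contains exactly one point of $S$. Looking at the lines through a point of $S$, one sees that $|S|\geq q+2$. Equality characterizes hyperovals, which exist only for even $q$. Let $u_q$ be the smallest size of a set without tangents. How far is $u_q$ from $q$ when $q$ is odd? In particular, can $u_q/q$ come arbitrarily close to $1$?

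Sets without tangents are also known as untouchable sets. They include the supports of all nonzero words in the dual code of the plane, and they are the stopping sets of the associated low-density parity-check code \cite{KV}. The problem of determining $u_q$ goes back to Blokhuis, Seress and Wilbrink \cite{BSW}, who proved in 1991 that
\[ u_q\geq q+\tfrac14\sqrt{2q}+2 \qquad (q \text{ odd}). \]
To our knowledge this has remained the best general lower bound; see \cite{VdV} for an overview. In the other direction, the dual code has words of weight $2q-(q-p)/(p-1)$, see \cite{KMM,LSV}. For $p=3$ this gives $u_q\leq 3(q+1)/2$.

For even $q$ there are many \emph{sets of even type}, that is, sets meeting every line in an even number of points. Here one asks for the smallest set without tangents that is not of even type. Blokhuis, Sz\H{o}nyi and Weiner \cite{BSzW} obtained the lower bound $q+1+\sqrt{q/6}$, which was raised to about $q+3\sqrt q$ by Weiner and Sz\H{o}nyi \cite{WSz}.

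The aim of this article is to determine the order of magnitude of the excess over $q$ in both problems. It turns out to be linear in $q$. For odd order we prove:

\begin{thma}[Thm.~\ref{Thm:odd}]
If $q\geq 5$ is odd, then every set without tangents in $\PG(2,q)$ has at least $\frac65 q+3$ points.
\end{thma}

The proof builds on Segre's lemma of tangents and on his algebraic envelope of an arc \cite{Segre55,Segre67}. A scaled form of the lemma, close to the one used here, is due to Ball and Lavrauw \cite{BL}. Arguments of Segre's type have also been applied to sets with longer secants, see \cite{BSzW,BC}. We attach to a set without tangents of size $q+2+t$ a curve of degree $2t$ in the dual plane. The main point is that every line containing at least three points of the set gives a \emph{singular} point of this curve. If $t$ is small compared to $q$, there are too many of these for B\'ezout's theorem.

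The same curve yields better constants in characteristics two and three.

\begin{thmb}[Thm.~\ref{Thm:even}]
If $q$ is even, then every set without tangents in $\PG(2,q)$ that is not of even type has at least $\frac32 q+3$ points. This bound is attained for $q=2,4,8$.
\end{thmb}

\begin{thmc}[Prop.~\ref{Prop:three}]
Let $q$ be odd and let $S$ be a set without tangents in $\PG(2,q)$. If $q$ is a power of $3$, or if no line meets $S$ in exactly three points, then $|S|\geq \frac43 q+2$.
\end{thmc}

We do not determine the exact minima for general $q$. What follows from Theorem~A and the examples above is
\[ \frac65\ \leq\ \liminf_{q \text{ odd}}\ \frac{u_q}{q}\ \leq\ \frac32 . \]

In section~\ref{Sec:dual} we pass to the dual line arrangement, construct the curve and prove Theorem~A, beginning with the special case in which the equation of the curve is a square. Section~\ref{Sec:even} treats planes of even order. In the last section a closer look at trisecants leads to Proposition~C, and we state two questions. Apart from standard properties of intersection numbers of plane curves and the vanishing of $H^1(\PP^2,\calo(k))$, the proofs are self-contained.

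\section{Sets without tangents and their dual arrangements}\label{Sec:dual}

Throughout, $K$ is an algebraic closure of $\F_q$, and $S$ is a set without tangents in $\PG(2,q)$. We write
\[ n=|S|=q+2+t . \]
Each point of $S$ corresponds to a line $H=\{\alpha_H=0\}$ in the dual plane $\PP^2=\PP^2_K$, where $\alpha_H$ is a linear form with coefficients in $\F_q$. The set of these $n$ lines is denoted by $\A$, and $Q=\prod_{H\in\A}\alpha_H$. A point of $\PP^2$ is \emph{rational} if it is defined over $\F_q$. For $z\in\PP^2$ let $m_z$ be the number of lines of $\A$ through $z$.

Points with $m_z\geq2$ are rational. The absence of tangents means that, conversely, every rational point on a line of $\A$ has $m_z\geq 2$. A fixed $H\in\A$ has $q+1$ rational points and meets each of the other $n-1$ lines once. Therefore
\begin{equation}\label{Equ:excess}
\sum_{z\in H(\F_q)}(m_z-2)=t \qquad\text{for every } H\in\A .
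\end{equation}

We use the same letter for a form and for the possibly non-reduced curve it defines. The intersection number of two curves at $z$ is denoted by $I_z(F,G)$. Recall that $I_z(F,G)\geq \mult_zF\cdot\mult_zG$, with equality if and only if $F$ and $G$ have no common tangent at $z$. For this and for B\'ezout's theorem we refer to \cite[3.3 and 5.3]{Fulton}.

\begin{example}\label{Ex:first}
(1) The union of two lines with their common point removed has no tangents. Here $n=2q$, and in suitable affine coordinates $\A$ consists of the lines $x=a$ and $y=b$ with $a,b\in\F_q$. \\
(2) The first values of $u_q$ for odd $q$ are $u_3=6$, $u_5=10$, $u_7=12$, $u_9=15$ and $u_{11}=18$, see \cite{BSW,VdV}. Thus the set in (1) is not always the smallest one, even for prime $q$.
\end{example}

\begin{theorem}\label{Thm:odd}
Let $q\geq5$ be odd and let $S$ be a set without tangents in $\PG(2,q)$. Then $|S|\geq\frac65q+3$.
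\end{theorem}

\begin{remark}
The case $q=3$ has to be excluded, since $u_3=6$. For $q=7$ the theorem gives the exact value $12$.
\end{remark}

The proof has three steps. \\
(i) Each line $H\in\A$ carries a binary form $B_H$ of degree $t$, and the squares $B_H^2$ are the restrictions of a single form $\Phi$ on $\PP^2$. \\
(ii) If $\Phi$ is a square and $q$ is odd, then $n\leq 4t+2$. \\
(iii) If $\Phi$ is not a square, then $n\leq 6t-3$. \\
Unless stated otherwise, the characteristic is arbitrary in what follows.

\subsection{The secant curve}

For $X=(x_0,x_1,x_2)$ put $X^{(q)}=(x_0^q,x_1^q,x_2^q)$, and consider the cross product
\[ \omega=X\times X^{(q)}=(x_1x_2^q-x_2x_1^q,\ x_2x_0^q-x_0x_2^q,\ x_0x_1^q-x_1x_0^q). \]
It vanishes precisely at the rational points of $\PP^2$. A \emph{form on $H$} is a homogeneous polynomial function on the two-dimensional vector space $\ker\alpha_H$.

\begin{lemma}\label{Lem:forms}
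For every $H\in\A$ there is a unique form $B_H$ of degree $t$ on $H$ such that
\begin{equation}\label{Equ:B}
\nabla Q=B_H\,\omega \qquad\text{on } H .
\end{equation}
It vanishes to order exactly $m_z-2$ at each rational point $z\in H$ and has no other zeros.
\end{lemma}

\begin{proof}
Let $a_H$ be the coefficient vector of $\alpha_H$. If $\alpha_H(X)=0$, then also $\alpha_H(X^{(q)})=\alpha_H(X)^q=0$. Hence $\omega=P_H\,a_H$ on $H$, for a form $P_H$ of degree $q+1$. The zeros of $P_H$ are the $q+1$ rational points of $H$, so they are all simple.

On the other hand, $\nabla Q=Q_H\,a_H$ on $H$, where $Q_H$ is the restriction of $Q/\alpha_H$. The form $Q_H$ has degree $n-1$. It vanishes to order $m_z-1\geq1$ at each rational point $z\in H$, and nowhere else. So $B_H=Q_H/P_H$ has the stated properties.
\end{proof}

\begin{remark}
Equation \eqref{Equ:B} says that $1/B_H$ is the residue along $H$, in the sense of Saito \cite{Saito}, of the logarithmic form $\det(X,X^{(q)},dX)/Q$. This form corresponds to the Frobenius derivation $\sum x_i^q\partial_{x_i}$, whose use for arrangements over finite fields is familiar from \cite{Ziegler}.
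\end{remark}

The zeros of $B_H$ determine it only up to a scalar. Equation \eqref{Equ:B} fixes these scalars for all lines at once, and so allows us to compare the forms at a common point.

\begin{lemma}\label{Lem:local}
Let $H_1,\dots,H_m$, $m\geq2$, be the lines of $\A$ through a point $z$. Choose a rational line not through $z$ as the line at infinity. Let $x,y$ be affine coordinates over $K$, centred at $z$, in which $H_i=\{y=a_ix\}$. Then there is a constant $c\neq0$, independent of $i$, such that
\begin{equation}\label{Equ:local}
B_{H_i}=c\prod_{j\neq i}(a_i-a_j)\cdot x^{m-2}+\text{\rm terms of higher order in } x .
\end{equation}
In particular, $B_{H_1}(z)=-B_{H_2}(z)\neq0$ if $m=2$.
\end{lemma}

\begin{proof}
Under a change of coordinates in $GL_3(\F_q)$, the vectors $\nabla Q$ and $\omega$ transform in the same way up to the determinant. So all $B_H$ are multiplied by a common constant, and we may assume that $z=(1:0:0)$ and that the line at infinity is $x_0=0$.

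We first use the coordinates $(x,y)=(x_1/x_0,x_2/x_0)$. Write $Q(1,x,y)=fU$, where the binary form $f$ defines $H_1\cup\dots\cup H_m$ and $U(0,0)\neq0$. The last two components of \eqref{Equ:B} say that, at the points of $H_i$,
\[ U\,df=B_{H_i}\cdot\bigl((y-y^q)\,dx-(x-x^q)\,dy\bigr). \]
This is an identity between covectors of the affine plane. Let $b_i$ be the term of lowest order of $B_{H_i}$ at $z$. Comparing the terms of lowest order on both sides gives
\[ U(0,0)\,df=b_i\cdot(y\,dx-x\,dy) \qquad\text{at the points of } H_i . \]
A $K$-linear change of $x,y$ multiplies $y\,dx-x\,dy$ by a nonzero constant. Hence the last identity holds, up to a common nonzero factor, in the coordinates of the statement. There $f$ is a constant multiple of $\prod_j(y-a_jx)$, and \eqref{Equ:local} follows by comparing the coefficients of $dy$.
\end{proof}

The case $m=2$ is a version of Segre's lemma of tangents. It shows that the squares $B_H^2$ agree at the double points of $\A$. At the other multiple points they vanish to such a high order that they lie in the conductor of the normalization. We recall the classical gluing argument.

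\begin{lemma}\label{Lem:glue}
For each $H\in\A$ let $\varphi_H$ be a form of degree $k$ on $H$. Suppose that \\
(a) if $m_z=2$, then the two forms on the lines through $z$ agree at $z$, \\
(b) if $m_z\geq3$ and $z\in H$, then $\varphi_H$ vanishes at $z$ to order at least $m_z-1$. \\
Then there is a form of degree $k$ on $\PP^2$ whose restriction to every $H\in\A$ is $\varphi_H$.
\end{lemma}

\begin{proof}
Let $D$ be the reduced curve $Q=0$. We show that $(\varphi_H)_{H\in\A}$ is a section of $\calo_D(k)$. This is a local question, and it is trivial at the smooth points of $D$.

Let $z$ lie on the lines $H_1,\dots,H_m$, $m\geq2$, with local equations $\ell_1,\dots,\ell_m$, and trivialize $\calo(k)$ near $z$. If $m=2$, subtract the common value at $z$ from both functions. Then in all cases $\varphi_{H_i}$ vanishes at $z$ to order at least $m-1$. The product $L_i=\prod_{j\neq i}\ell_j$ vanishes on $H_i$ to order exactly $m-1$. So $\varphi_{H_i}$ is the restriction of $g_iL_i$ for some $g_i\in\calo_{\PP^2,z}$. Since $L_i$ is zero on $H_j$ for $j\neq i$, the function $\sum_i g_iL_i$ restricts to $\varphi_{H_i}$ on every $H_i$.

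Finally, $H^1(\PP^2,\calo(k-n))=0$, so every section of $\calo_D(k)$ lifts to a form of degree $k$.
\end{proof}

\begin{proposition}\label{Prop:curve}
There is a form $\Phi$ of degree $2t$ on $\PP^2$ with $\Phi|_H=B_H^2$ for all $H\in\A$. The curve $\Phi$ contains no line of $\A$, and it meets these lines exactly in the points $z$ with $m_z\geq3$. At such a point
\begin{equation}\label{Equ:contact}
I_z(\Phi,H)=2m_z-4 \qquad\text{for every } H\in\A \text{ through } z .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lem:glue} to $\varphi_H=B_H^2$. Condition (a) holds by Lemma~\ref{Lem:local}. Condition (b) holds because $2(m-2)\geq m-1$ for $m\geq3$. The remaining assertions follow from Lemma~\ref{Lem:forms}.
\end{proof}

\begin{definition}
We fix a form $\Phi$ as in Proposition~\ref{Prop:curve} and call it the \emph{secant curve} of $S$. It is unique if $2t<n$, but we will not need this.
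\end{definition}

\subsection{A special case of Theorem \ref{Thm:odd}}

\begin{example}
In Example~\ref{Ex:first}(1) we have $Q(1,x,y)=(x^q-x)(y^q-y)$. One finds $B_H=x_0^{q-2}$ on the lines $x=a$ and $B_H=-x_0^{q-2}$ on the lines $y=b$. So $\Phi=x_0^{2q-4}$ is a square.
\end{example}

The next proposition shows that $\Phi$ can only be a square if $S$ supports a word of the dual code with entries $\pm1$. The bound in part (iii) also follows from known estimates for the weights of such words, see \cite{BI}. We include the short direct argument.

\begin{proposition}\label{Prop:square}
Suppose that $\Phi$ is a square in $K[x_0,x_1,x_2]$. \\
(i) There are signs $\varepsilon_H=\pm1$, $H\in\A$, such that $\sum_{H\ni z}\varepsilon_H=0$ in $K$ for every rational point $z$. \\
(ii) If $q$ is even, then $S$ is of even type. \\
(iii) If $q$ is odd, then $n\leq4t+2$. Equivalently, $n\geq\frac43q+2$.
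\end{proposition}

\begin{proof}
(i): Write $\Phi=F^2$. Then $F|_H=\varepsilon_HB_H$ with $\varepsilon_H=\pm1$. Let $z$ be a rational point. If $m_z=0$ there is nothing to prove, so let $m=m_z\geq2$, and use the notation of Lemma~\ref{Lem:local}.

The function $F$ vanishes at $z$ to order $m-2$ along each of $m$ distinct lines. A nonzero binary form of degree less than $m$ cannot vanish on all these lines. Hence the Taylor expansion of $F$ at $z$ begins with a form $F_{m-2}$ of degree $m-2$. By \eqref{Equ:local}, the polynomial $g(T)=F_{m-2}(1,T)$ satisfies
\[ g(a_i)=c\,\varepsilon_{H_i}\prod_{j\neq i}(a_i-a_j), \qquad i=1,\dots,m . \]
By Lagrange interpolation, the coefficient of $T^{m-1}$ in $g$ equals $c\sum_i\varepsilon_{H_i}$. This coefficient is zero, since $\deg g\leq m-2$.

(ii): In characteristic two, (i) says that $m_z$ is even for every rational point $z$.

(iii): By (i), two lines with the same sign cannot meet in a point with $m_z=2$. By \eqref{Equ:excess}, the number of lines that meet a given $H\in\A$ in a point with $m_z\geq3$ is
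\[ \sum_{z\in H,\ m_z\geq3}(m_z-1)\ \leq\ 2\sum_{z\in H,\ m_z\geq3}(m_z-2)\ =\ 2t . \]
So each of the two signs is carried by at most $2t+1$ lines. The second form of the inequality follows on substituting $t=n-q-2$.
\end{proof}

\subsection{General proof of Theorem \ref{Thm:odd}}\label{Sub:general}

Now assume that $\Phi$ is not a square. We will intersect one component of $\Phi$ with $Q$ and with a polar curve, and compare the results point by point. Since $\Phi$ need not be reduced, both the component and the polar have to be chosen with some care.

As $K$ is algebraically closed, some irreducible factor occurs in $\Phi$ with odd exponent. Among these factors choose $\Gamma$ with the smallest exponent $e$, and write
\[ \Phi=\Gamma^e\,\Theta, \qquad \Gamma\nmid\Theta, \qquad d=\deg\Gamma . \]
The irreducible form $\Gamma$ is not a $p$-th power, so it has a nonzero partial derivative $\Gamma'$. Put
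\[ \Psi=(\Gamma')^e\,\Theta . \]
This is a form of degree $2t-e$, and it is not divisible by $\Gamma$.

\begin{lemma}\label{Lem:compare}
Let $z$ be a common point of $\Gamma$ and $Q$. Then $m_z\geq3$ and
\[ I_z(\Gamma,Q)\leq3\,I_z(\Gamma,\Psi). \]
If $m_z\geq4$, then the factor $3$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Put $m=m_z$, $\mu=\mult_z\Gamma$ and $M=\mult_z\Phi$. By Proposition~\ref{Prop:curve} we have $m\geq3$ and $M\leq2m-4$. Since $\mult_z\Gamma'\geq\mu-1$, the curve $\Psi$ has multiplicity at least $M-e$ at $z$. Thus
\begin{equation}\label{Equ:polar}
I_z(\Gamma,\Psi)\geq\mu\,(M-e).
\end{equation}

We claim that
\begin{equation}\label{Equ:twice}
M\geq 2e .
\end{equation}
Let $\Phi_0$ be the product of the irreducible factors that occur in $\Phi$ with odd exponent. It vanishes at $z$, and $\Phi/\Phi_0$ is a square. By \eqref{Equ:contact}, the number $I_z(\Phi_0,H)$ is therefore even and positive for each of the $m\geq3$ lines of $\A$ through $z$. A smooth point has only one tangent, so $\Phi_0$ is singular at $z$. By the choice of $e$, the form $\Phi_0^e$ divides $\Phi$. This proves \eqref{Equ:twice}.

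\emph{Case 1: $M=2m-4$.} By \eqref{Equ:contact}, no line of $\A$ is tangent to $\Phi$ at $z$. Hence none is tangent to $\Gamma$ at $z$, and $I_z(\Gamma,Q)=\mu m$. From \eqref{Equ:polar} and \eqref{Equ:twice} we get
\[ I_z(\Gamma,\Psi)\geq\mu M/2=\mu(m-2). \]
It remains to note that $m\leq3(m-2)$ for $m\geq3$, and that $m\leq2(m-2)$ for $m\geq4$.

\emph{Case 2: $M<2m-4$.} Now all $m$ lines are tangent to $\Phi$ at $z$. Hence $m\leq M$, which forces $m\geq5$. Moreover $e=1$. Indeed, otherwise every irreducible factor of $\Phi$ would be repeated, and so would every linear factor of the tangent cone at $z$. This would give $M\geq2m$, a contradiction.

Thus $\mult_z\Theta=M-\mu$, and each line $H\in\A$ through $z$ satisfies
\[ I_z(\Gamma,H)=2m-4-I_z(\Theta,H)\leq 2m-4-(M-\mu)\leq\mu+(m-4). \]
At most $\mu$ of these lines are tangent to $\Gamma$ at $z$, and the others have $I_z(\Gamma,H)=\mu$. Together with \eqref{Equ:polar} this yields
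\[ I_z(\Gamma,Q)\leq\mu m+\mu(m-4)\leq2\mu(M-1)\leq2\,I_z(\Gamma,\Psi). \qedhere \]
\end{proof}

\begin{proposition}\label{Prop:nonsquare}
If $\Phi$ is not a square, then $n\leq6t-3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Prop:curve}, the curve $\Gamma$ is not a line of $\A$. B\'ezout's theorem, applied twice, and Lemma~\ref{Lem:compare} give
\begin{equation}\label{Equ:bezout}
dn=\sum_{z\in\Gamma\cap Q}I_z(\Gamma,Q)\ \leq\ 3\sum_{z\in\Gamma\cap Q}I_z(\Gamma,\Psi)\ \leq\ 3d\,(2t-e).
\end{equation}
Divide by $d$ and use $e\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:odd}]
If $\Phi$ is not a square, then $n\leq6(n-q-2)-3$ by Proposition~\ref{Prop:nonsquare}. This is the inequality $5n\geq6q+15$.

If $\Phi$ is a square, then $n\geq\frac43q+2$ by Proposition~\ref{Prop:square}. For $q\geq9$ this is at least $\frac65q+3$. For $q=5$ and $q=7$ it gives $n\geq9$ and $n\geq12$ respectively, because $n$ is an integer. So the bound holds in these two cases as well.
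\end{proof}

\section{Sets without tangents in planes of even order}\label{Sec:even}

In characteristic two the derivative of $B_H^2$ vanishes. As a result, the double points of $\A$ also impose conditions on the partial derivatives of $\Phi$. This gives a stronger bound with a shorter proof.

\begin{theorem}\label{Thm:even}
Let $q$ be even and let $S$ be a set without tangents in $\PG(2,q)$ that is not of even type. Then $|S|\geq\frac32q+3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:square}, the form $\Phi$ is not a square. Since $K$ is perfect of characteristic two, some partial derivative $\Phi'$ is nonzero. It has degree $2t-1$.

Let $H\in\A$. The restriction of $\Phi$ to $\ker\alpha_H$ is a square. So at every point of $H$, the differential $d\Phi$ vanishes on the subspace $\ker\alpha_H$. A rational point $z\in H$ lies on a second line $H'\in\A$, and $\ker\alpha_H+\ker\alpha_{H'}=K^3$. Therefore $d\Phi=0$ at $z$, and $\Phi'$ has at least $q+1$ zeros on $H$.

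Suppose that $2t-1\leq q$. Then $\Phi'$ vanishes identically on each of the $n\geq q+2$ lines of $\A$. This is impossible for a nonzero form of degree at most $q$. Hence $2t-1\geq q+1$, and $n=q+2+t\geq\frac32q+3$.
\end{proof}

\begin{example}\label{Ex:even}
The bound is attained in the three smallest planes of even order. \\
(1) For $q=2$, the complement of a point has $6$ points. Lines meet it in $2$ or $3$ points. \\
(2) For $q=4$, the complement of the three sides of a triangle has $9$ points. Lines meet it in $0$, $2$ or $3$ points. \\
(3) Let $q\geq8$. Choose $r\in\F_q$ with $r^4\neq r$, and put $b=r^2+r+1$ and $c=r^2+r$. Both are nonzero. Consider the conics $y=x^2$ and $x(y+b)=c$, and add to each its nucleus. The two resulting hyperovals share the points at infinity of the two axes. Their common affine points are given by the roots $1$, $r$, $r+1$ of $x^3+bx+c$. So their union is a set without tangents with $2q-1$ points. It is not of even type, because its size is odd. For $q=8$ it has $15=\frac32q+3$ points. Sets of size $2q-1$ in planes of even order were constructed by Dover \cite{Dover}.
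\end{example}

\section{Sets without tangents and their trisecants}

The factor $3$ in Lemma~\ref{Lem:compare} is needed only at the triple points of $\A$, which correspond to the trisecants of $S$. In odd characteristic the secant curve has the following shape at these points.

\begin{lemma}\label{Lem:triple}
Let $q$ be odd and let $m_z=3$. In suitable affine coordinates centred at $z$, the form $\Phi$ has the expansion
\[ \Phi=c^2(x^2+3y^2)+\text{\rm terms of higher order}, \qquad c\neq0 . \]
Thus $z$ is a node of $\Phi$ if $p\geq5$, and a double point with a single tangent if $p=3$.
\end{lemma}

\begin{proof}
Choose the coordinates in Lemma~\ref{Lem:local} so that the three slopes are $0,1,-1$. By \eqref{Equ:local}, the restrictions of $\Phi$ to the three lines begin with $c^2x^2$, $4c^2x^2$ and $4c^2x^2$. A binary form of degree at most two is determined by its restrictions to three lines. This gives the expansion.
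\end{proof}

\begin{proposition}\label{Prop:three}
Let $q$ be odd and let $S$ be a set without tangents in $\PG(2,q)$. Suppose that $p=3$, or that no line meets $S$ in exactly three points. Then $|S|\geq\frac43q+2$.
\end{proposition}

\begin{proof}
If $\Phi$ is a square, this is Proposition~\ref{Prop:square}(iii). Otherwise we use the notation of section~\ref{Sub:general}, and we claim that
\[ I_z(\Gamma,Q)\leq2\,I_z(\Gamma,\Psi) \qquad\text{for all } z\in\Gamma\cap Q . \]
By Lemma~\ref{Lem:compare} and the hypothesis, only the case $m_z=3$, $p=3$ has to be considered. By Lemma~\ref{Lem:triple}, the tangent cone of $\Phi$ at $z$ is then $x^2$. So $e=1$ by \eqref{Equ:twice}, and $I_z(\Gamma,Q)=3\mu$ with $\mu=\mult_z\Gamma\in\{1,2\}$.

If $\mu=1$, then $\Gamma$ and $\Theta$ are both smooth at $z$ with tangent $x=0$. Hence $I_z(\Gamma,\Psi)\geq I_z(\Gamma,\Theta)\geq2$.

If $\mu=2$, then $\Gamma$ has tangent cone $x^2$. So $\Gamma'$ vanishes at $z$, and its linear part is a multiple of $x$. Either $\Gamma'$ is singular at $z$, or it has a tangent in common with $\Gamma$. In both cases $I_z(\Gamma,\Psi)\geq I_z(\Gamma,\Gamma')\geq3$.

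This proves the claim. Now \eqref{Equ:bezout} holds with $2$ in place of $3$. Therefore $n\leq4t-2$, that is, $3n\geq4q+10$.
\end{proof}

For $q=3^h$ we thus have $\frac43q+2\leq u_q\leq\frac32(q+1)$. The value $\frac32(q+1)$ is also equal to $u_q$ for $q=3,7,9,11$. This leads to the first of two questions which the above arguments leave open.

\begin{Qu}
Is $u_q\geq\frac32(q+1)$ for all odd $q$?
\end{Qu}

\begin{Qu}
For even $q\geq16$, where in the range from $\frac32q+3$ to $2q-1$ lies the smallest size of a set without tangents that is not of even type?
\end{Qu}

\end{document}
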